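\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\K{\mathcal K}
\def\CR{\mathcal R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Positive root bases for Hessenberg varieties]{Positive root bases for the cohomology rings of regular nilpotent Hessenberg varieties in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}
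\keywords{Hessenberg varieties, Poincar\'e duals, root systems, free arrangements.}

\begin{abstract}
We prove that the cohomology ring of a regular nilpotent Hessenberg variety of any Lie type has a basis of products of distinct positive roots which contains, up to scalars, the Poincar\'e duals of all regular nilpotent Hessenberg subvarieties. These duals are therefore linearly independent in every type, including the remaining types $E_7$ and $E_8$. We give such a basis explicitly in type $D$. We also show that the product form of the known bases in types $A,B,C,G$ is impossible for the flag variety of any other type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple algebraic group with flag variety $G/B$ and positive roots $\Phi^+$. A regular nilpotent element $N$ and a lower ideal $I\subset\Phi^+$ determine a Hessenberg variety $\Hess(N,I)\subset G/B$ in the sense of De~Mari--Procesi--Shayman (\cite{dMPS}). Abe--Horiguchi--Masuda--Murai--Sato described its cohomology ring\footnote{All homology and cohomology groups have real coefficients.} by the logarithmic derivations of the hyperplane arrangement defined by $I$ (\cite{AHMMS}), and explicit presentations are known in all Lie types (\cite{EHNT2}).

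For a finite set $T$ of linear forms we write
$$
p_T:=\prod_{\alpha\in T}\alpha,\qquad p_\emptyset:=1.
$$
If $I'\subset I$ are lower ideals, then the Poincar\'e dual $[\Hess(N,I')]\in H^*(\Hess(N,I))$ is a non-zero multiple of $p_{I\setminus I'}$. Enokizono--Horiguchi--Nagaoka--Tsuchiya raised two questions about these classes (\cite{EHNT}).
\begin{enumerate}
\item Are they linearly independent?
\item Do they extend to a natural basis of $H^*(\Hess(N,I))$, preferably one made of products of positive roots?
\end{enumerate}

Their main theorem \cite[Theorem~1.1]{EHNT} answers both questions in types $A,B,C,G$. It partitions $I$ into blocks, orders each block arbitrarily, and takes the classes $p_{I\setminus K}$, where $K$ meets every block in an initial segment. We call a family obtained in this way from some ordered blocks a family of \textbf{product form}. In type $D$ they obtained a basis whose factors need not be roots (\cite[Theorem~1.2]{EHNT}). They checked (1) by computer in types $F_4$ and $E_6$ (\cite[Theorem~1.3]{EHNT}) and expected it to hold in types $E_7$ and $E_8$. For other bases in type $A$, see \cite{HHMPT,ACKMR}.

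Our main result has no restriction on the Lie type, and its proof does not distinguish between types.

\begin{theorem}\label{thm:main}
For every root system $\Phi$ there is a family $\K$ of subsets of $\Phi^+$, containing all lower ideals, such that for every lower ideal $I$ the classes
\begin{equation}\label{eq:basis}
\prod_{\alpha\in I\setminus K}\alpha\qquad(K\in\K,\ K\subset I)
\end{equation}
form a basis of $H^*(\Hess(N,I))$.
\end{theorem}

Taking $K=I'$ in \eqref{eq:basis} gives the Poincar\'e duals. Moreover, since one family serves for all $I$, every Gysin map sends basis elements to multiples of basis elements. We call a family $\K$ \textbf{compatible} if \eqref{eq:basis} is a basis for every $I$. Theorem~\ref{thm:criterion} characterizes all compatible families and yields one by Gaussian elimination. In types $A,B,C,G$ an explicit compatible family is provided by \cite{EHNT}. We supply one in the remaining classical type.

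\begin{theorem}\label{thm:D}
In type $D_n$, the family $\K_n$ of Definition~$\ref{def:D}$ is compatible.
\end{theorem}

In types $E$ and $F$ we do not give a closed formula for $\K$. One would naturally look for a family of product form, but the next theorem shows that there is none. Thus the theorem of \cite{EHNT} cannot be extended to any further type without giving up this form.

\begin{theorem}\label{thm:product}
Let $\Phi$ be irreducible. Then $H^*(G/B)$ has a basis of product form, for some partition of $\Phi^+$ into totally ordered blocks, if and only if $\Phi$ is of type $A$, $B$, $C$, or $G$.
\end{theorem}

Theorem~\ref{thm:main} settles question (1). It also extends the surjectivity theorem of \cite{AHMMS} to unions of Hessenberg varieties.

\begin{theorem}\label{thm:independence}
The following hold in every Lie type.
\begin{enumerate}
\item For each lower ideal $I$, the classes $[\Hess(N,I')]$, where $I'$ runs over the lower ideals contained in $I$, are linearly independent in $H^*(\Hess(N,I))$.
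\item For any lower ideals $I_1,\dots,I_r$, the restriction map
$$
H^*(G/B)\to H^*(\Hess(N,I_1)\cup\dots\cup\Hess(N,I_r))
$$
is surjective.
\end{enumerate}
\end{theorem}

The proofs in \cite{EHNT} proceed by induction on the rank. For Theorem~\ref{thm:main} we instead divide $H^*(\Hess(N,I))$ by all maximal roots of $I$ at once. The quotient turns out to be a complete intersection. A dimension count then shows that the quotients attached to the lower ideals $J\subset I$ account for $H^*(\Hess(N,I))$ without overlap.

Section~\ref{sec:Hess} recalls the known description of the cohomology rings, and Section~\ref{sec:prelim} collects lemmas on arrangements. Theorems~\ref{thm:main}, \ref{thm:D}, \ref{thm:product}, and \ref{thm:independence} are proved in Sections~\ref{sec:main}, \ref{sec:D}, \ref{sec:product}, and \ref{sec:independence}, respectively.

\section{Hessenberg varieties}\label{sec:Hess}

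Let $G$ have rank $n$, and let $\mathfrak g$ and $\mathfrak b$ be the Lie algebras of $G$ and $B$. For positive roots, $\alpha\preceq\beta$ means that $\beta-\alpha$ is a non-negative combination of simple roots. A \textbf{lower ideal} is a subset of $\Phi^+$ which is closed downwards for $\preceq$. We write $\langle K\rangle$ for the smallest lower ideal containing $K\subset\Phi^+$, and $\height(\alpha)$ for the height of $\alpha$. Fix a regular nilpotent element $N\in\mathfrak g$. The \textbf{regular nilpotent Hessenberg variety} of a lower ideal $I$ is
$$
\Hess(N,I):=\Big\{gB\in G/B\ \Big|\ \Ad(g^{-1})N\in\mathfrak b\oplus\bigoplus_{\alpha\in I}\mathfrak g_{-\alpha}\Big\}.
$$

Let $E$ be a Euclidean space, $\CR=\Sym(E)$, and $\CR_+$ the ideal generated by $E$. Put $Q=\sum_i y_i^2$, where the $y_i$ form an orthonormal basis of $E$. By an \textbf{arrangement} we mean a finite set $\A\subset E$ of non-zero, pairwise non-proportional vectors, regarded as equations of hyperplanes in $E^*$. Set
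\begin{align*}
D(\A)&:=\{\theta\in\Der\CR\mid\theta(\alpha)\in\alpha\CR\text{ for all }\alpha\in\A\},\\
\mathfrak a(\A)&:=\{\theta(Q)\mid\theta\in D(\A)\},\qquad R(\A):=\CR/\mathfrak a(\A).
\end{align*}
These do not change when the vectors are rescaled. The ring $R(\A)$ is a Solomon--Terao algebra in the sense of \cite{AMMN}. A derivation has degree $d$ if it maps $E$ into $\CR_d$. The arrangement is \textbf{free} if $D(\A)$ is a free $\CR$-module, and then its \textbf{exponents} are the degrees of a homogeneous basis. Freeness does not depend on the inner product.

We regard a lower ideal as an arrangement in the real span $E$ of $\Phi$, with an inner product invariant under the Weyl group. We write $F(R,t)$ for the Hilbert series of a graded ring $R$, and $[k]_t:=1+t+\dots+t^{k-1}$.

\begin{theorem}[{\cite[Theorem~1.1, Corollary~1.2, Proposition~4.2]{AHMMS}}]\label{thm:AHMMS}
Let $I'\subset I$ be lower ideals.
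\begin{enumerate}
\item Sending a character to the Euler class of its line bundle induces a ring isomorphism $R(I)\cong H^*(\Hess(N,I))$ which doubles degrees. In particular, $H^*(G/B)\to H^*(\Hess(N,I))$ is surjective.
\item $F(R(I),t)=\prod_{\alpha\in I}[\height(\alpha)+1]_t/[\height(\alpha)]_t$.
\item Multiplication by $p_{I\setminus I'}$ induces an injective map $R(I')\to R(I)$.
\end{enumerate}
\end{theorem}

We identify the two rings in (1). Up to a non-zero scalar, the map in (3) is the Gysin map, and $[\Hess(N,I')]$ is by definition the image of $1$ under the Gysin map (\cite[Section~3]{EHNT}).

\begin{theorem}[{\cite[Theorem~1.1]{ABCHT}}]\label{thm:ABCHT}
Every lower ideal $I$ is free. For each $k\ge1$, the number of its exponents which are at least $k$ equals the number of roots of height $k$ in $I$.
\end{theorem}

The reducible case of this theorem follows from the irreducible case by taking products.

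\section{Preliminary lemmas on arrangements}\label{sec:prelim}

In this section $E$ has dimension $n$ and its inner product is arbitrary. We will use the following standard fact: if $f_1,\dots,f_n$ are homogeneous of positive degree and $\CR/(f_1,\dots,f_n)$ is finite-dimensional, then they form a regular sequence and
\begin{equation}\label{eq:CI}
F(\CR/(f_1,\dots,f_n),t)=\prod_{i=1}^n[\deg f_i]_t.
\end{equation}

For $\alpha\in\A$, the \textbf{deletion} is $\A'=\A\setminus\{\alpha\}$. The \textbf{restriction} $\A''$ is the image of $\A'$ in $E/\R\alpha$, with proportional vectors identified. We give $E/\R\alpha$ the inner product of $\alpha^\perp$, so that its quadratic form is the image $\bar Q$ of $Q$. Each $\theta\in D(\A)$ induces a derivation $\bar\theta$ of $\CR/(\alpha)$.

\begin{theorem}[{\cite[Theorem~4.46]{OT}}]\label{thm:pair}
If $\A$ and $\A'$ are free, then $D(\A')$ has a homogeneous basis $\theta_1,\dots,\theta_n$ such that $\alpha\theta_1,\theta_2,\dots,\theta_n$ is a basis of $D(\A)$ and $\bar\theta_2,\dots,\bar\theta_n$ is a basis of $D(\A'')$. In particular, $\A''$ is free.
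\end{theorem}

The next lemma is standard. Sequences as in (2) are used in \cite{AMMN,ACKMR}.

\begin{lemma}\label{lem:exact}
\leavevmode
\begin{enumerate}
\item If $\A$ lies in a subspace $E_0\subset E$, then the inclusion $\Sym(E_0)\subset\CR$ identifies the ring $R(\A)$ formed in $E_0$ with the one formed in $E$.
\item If $\A$ and $\A'$ are free, then the following sequence is exact:
$$
R(\A')\xrightarrow{\ \times\alpha\ }R(\A)\longrightarrow R(\A'')\longrightarrow0.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an orthonormal basis such that $y_1,\dots,y_k$ span $E_0$. The module $D(\A)$ formed in $E$ is generated by the one formed in $E_0$ and by the $\partial/\partial y_i$ with $i>k$. Hence $\mathfrak a(\A)$ is generated by the ideal formed in $E_0$ and by the $y_i$ with $i>k$.

(2) The first map is well defined because $\alpha D(\A')\subset D(\A)$. The image of $\theta(Q)$ modulo $\alpha$ is $\bar\theta(\bar Q)$. By Theorem~\ref{thm:pair}, the image of $\mathfrak a(\A)$ modulo $\alpha$ is therefore $\mathfrak a(\A'')$. Thus $R(\A)/(\alpha)=R(\A'')$.
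\end{proof}

Spaces spanned by squarefree products of linear forms are studied in zonotopal algebra (see \cite{HoltzRon}). We need the following statement of that kind.

\begin{lemma}\label{lem:squarefree}
For every arrangement $\A$, the products $p_T$ with $T\subset\A$ span $R(\A)$.
\end{lemma}

\begin{proof}
Their span contains $1$, so it suffices to show that it contains $y\,p_T$ for all $y\in E$ and $T\subset\A$. Let $U$ be the span of $\A\setminus T$, so that $E=U\oplus U^\perp$. If $y\in U$, then $y\,p_T$ is a linear combination of the $p_{T\cup\{\alpha\}}$ with $\alpha\in\A\setminus T$. If $y\in U^\perp$, let $\partial_y$ be the derivation with $\partial_y(z)=(y,z)$ for $z\in E$. It kills $\A\setminus T$, so $p_T\partial_y\in D(\A)$. Hence $2y\,p_T=p_T\partial_y(Q)$ is zero in $R(\A)$.
\end{proof}

Let $\A=C_1\sqcup\dots\sqcup C_r$ be a partition into non-empty blocks. Let $E_i$ be the span of $C_i\cup\dots\cup C_r$, and $E_{r+1}=0$. We call the partition \textbf{triangular} if, for every $i$,
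\begin{enumerate}
\item $\dim E_i=\dim E_{i+1}+1$ and $C_i\cap E_{i+1}=\emptyset$;
\item the plane spanned by any two elements of $C_i$ contains an element of a later block.
\end{enumerate}
In this case $\A$ is supersolvable (\cite[Theorem~4.3]{BEZ}), and hence free with non-zero exponents $|C_1|,\dots,|C_r|$ (\cite[Theorem~4.58]{OT}). Initial segments of ordered sets are always allowed to be empty.

\begin{lemma}\label{lem:triangular}
Given a triangular partition of $\A$, choose any total order on each block. Then $R(\A)$ is spanned by the $p_{\A\setminus K}$ such that $K\subset\A$ meets every block in an initial segment.
\end{lemma}

\begin{proof}
We use induction on $|\A|$, for all inner products at once, starting from $R(\emptyset)=\R$. Let $\alpha$ be the last element of $C_1$. The deletion $\A'$ inherits a triangular partition, so Lemma~\ref{lem:exact}(2) applies. By induction, the products with $\alpha\notin K$ span the image of $R(\A')$.

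The map $E_2\to E/\R\alpha$ is injective, and by condition (2) it identifies $C_2\cup\dots\cup C_r$ with $\A''$. By Lemma~\ref{lem:exact}(1) and induction, the products with $C_1\subset K$ span $R(\A'')$.
\end{proof}

\section{Main theorem}\label{sec:main}

For a lower ideal $I$, let $M(I)$ be the set of its maximal elements and define
$$
P(I):=R(I)/(\beta\mid\beta\in M(I)).
$$
We first choose a basis of $D(I)$ adapted to all maximal roots simultaneously. This is close in spirit to the multiple addition theorem of \cite{ABCHT} and to the uniform bases of \cite{EHNT2}.

\begin{lemma}\label{lem:key}
There is a homogeneous basis of $D(I)$ of the form
$$
\{\beta\theta_\beta\mid\beta\in M(I)\}\cup\{\xi_1,\dots,\xi_{n-|M(I)|}\},
$$
where $\theta_\beta\in\Der\CR$ has degree $\height(\beta)-1$. Consequently,
\begin{equation}\label{eq:HilbP}
F(P(I),t)=\frac{F(R(I),t)}{\prod_{\beta\in M(I)}[\height(\beta)+1]_t}.
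\end{equation}
\end{lemma}

\begin{proof}
Put $M=M(I)$. For $\beta\in M$, both $I$ and $I\setminus\{\beta\}$ are lower ideals, hence free. Let $\theta_\beta$ be the derivation $\theta_1$ which Theorem~\ref{thm:pair} gives for this pair. Then
$$
\theta_\beta\in D(I\setminus\{\beta\}),\qquad\theta_\beta(\beta)\notin\beta\CR.
$$
Adding $\beta$ raises one exponent from $\deg\theta_\beta$ to $\deg\theta_\beta+1$ and leaves the others unchanged. Theorem~\ref{thm:ABCHT} therefore gives $\deg\theta_\beta=\height(\beta)-1$.

We claim that the $\beta\theta_\beta$ are linearly independent in $D(I)/\CR_+D(I)$. Suppose that
\begin{equation}\label{eq:relation}
\sum_{\beta\in M}c_\beta\,\beta\theta_\beta\in\CR_+D(I),\qquad c_\beta\in\R.
\end{equation}
Fix $\gamma\in M$ and consider the lower ideals $J'=I\setminus M$ and $J=J'\cup\{\gamma\}$. By Theorem~\ref{thm:pair} there is a homogeneous basis $\eta_1,\dots,\eta_n$ of $D(J')$ such that $\gamma\eta_1,\eta_2,\dots,\eta_n$ is a basis of $D(J)$. As above, $\deg\eta_1=\height(\gamma)-1=\deg\theta_\gamma$. Since $\theta_\gamma\in D(J')$, we can write
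$$
\theta_\gamma=c\,\eta_1+\sum_{i\ge2}f_i\eta_i,\qquad c\in\R,\ f_i\in\CR.
$$
Here $c\ne0$ because $\theta_\gamma\notin D(J)$. Thus $\gamma\theta_\gamma\equiv c\,\gamma\eta_1\not\equiv0$ modulo $\CR_+D(J)$. For $\beta\ne\gamma$ in $M$ we have $J\subset I\setminus\{\beta\}$, so $\theta_\beta\in D(J)$ and $\beta\theta_\beta\in\CR_+D(J)$. Also $\CR_+D(I)\subset\CR_+D(J)$. Reducing \eqref{eq:relation} modulo $\CR_+D(J)$ gives $c_\gamma=0$, which proves the claim.

By the graded Nakayama lemma, the $\beta\theta_\beta$ extend to a homogeneous basis of the free module $D(I)$. Call the additional elements $\xi_j$. Then
$$
R(I)=\CR/\big(\beta\,\theta_\beta(Q),\ \xi_j(Q)\big),\qquad
P(I)=\CR/\big(\beta,\ \xi_j(Q)\big),
$$
where $\beta\in M$ and $1\le j\le n-|M|$. Both rings are finite-dimensional and are defined by $n$ homogeneous relations of positive degree. Now \eqref{eq:HilbP} follows from \eqref{eq:CI}.
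\end{proof}

\begin{lemma}\label{lem:count}
For every lower ideal $I$ we have $\dim R(I)=\sum_{J\subset I}\dim P(J)$, where $J$ runs over lower ideals.
\end{lemma}

\begin{proof}
For $S\subset M(J)$, the set $J\setminus S$ is a lower ideal, and Theorem~\ref{thm:AHMMS}(2) gives
$$
\dim R(J\setminus S)=\dim R(J)\prod_{\beta\in S}\frac{\height(\beta)}{\height(\beta)+1}.
$$
Together with \eqref{eq:HilbP}, this yields
\begin{equation}\label{eq:alternating}
\sum_{S\subset M(J)}(-1)^{|S|}\dim R(J\setminus S)
=\frac{\dim R(J)}{\prod_{\beta\in M(J)}(\height(\beta)+1)}=\dim P(J).
\end{equation}
Sum \eqref{eq:alternating} over $J\subset I$. For a fixed lower ideal $J'\subset I$, the pairs $(J,S)$ with $J\setminus S=J'$ are exactly the pairs $(J'\cup S,S)$ in which $S$ is a set of minimal elements of $I\setminus J'$. Their signs add up to $0$ if $J'\ne I$, and to $1$ if $J'=I$.
\end{proof}

\begin{proposition}\label{prop:decomposition}
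For each lower ideal $J$, choose a set $B_J\subset\CR$ which maps bijectively onto a basis of $P(J)$. Then for every lower ideal $I$ the classes
$$
p_{I\setminus J}\cdot b\qquad(J\subset I\text{ a lower ideal},\ b\in B_J)
$$
form a basis of $R(I)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count} it suffices to show that they span. We use induction on $|I|$. By the definition of $P(I)$, the space $R(I)$ is spanned by $B_I$ and by the subspaces $\beta R(I)$ with $\beta\in M(I)$. The subspace $\beta R(I)$ is the image of the map $\times\beta\colon R(I\setminus\{\beta\})\to R(I)$. By induction it is spanned by the listed classes with $J\subset I\setminus\{\beta\}$.
\end{proof}

We can now prove Theorem~\ref{thm:main} in a more precise form.

\begin{theorem}\label{thm:criterion}
A family $\K$ of subsets of $\Phi^+$ is compatible if and only if, for every lower ideal $J$, the classes
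\begin{equation}\label{eq:primitive}
p_{J\setminus K}\qquad(K\in\K,\ \langle K\rangle=J)
\end{equation}
form a basis of $P(J)$. Compatible families exist, and each of them contains all lower ideals.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:primitive} is a basis for every $J$. For a lower ideal $I$, the condition $K\subset I$ is equivalent to $\langle K\rangle\subset I$, and in that case
$p_{I\setminus K}=p_{I\setminus\langle K\rangle}\,p_{\langle K\rangle\setminus K}$.
Hence $\K$ is compatible by Proposition~\ref{prop:decomposition}.

For the other assertions, observe that a subset $K\subset J$ generates $J$ if and only if it contains $M(J)$. Therefore
\begin{equation}\label{eq:vanish}
p_{J\setminus K}=0\ \text{ in }P(J)\qquad\text{if }K\subset J\text{ and }\langle K\rangle\ne J.
\end{equation}
If $\K$ is compatible, then \eqref{eq:vanish} shows that \eqref{eq:primitive} spans $P(J)$ for every $J$. The total number of these classes is $|\K|=\dim R(\Phi^+)=\sum_J\dim P(J)$, so each spanning family is a basis. The degree zero part of $P(J)$ is non-zero, and $p_{J\setminus K}$ has degree zero only for $K=J$. Thus $J\in\K$.

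Finally, Lemma~\ref{lem:squarefree} and \eqref{eq:vanish} show that $P(J)$ is spanned by the $p_{J\setminus K}$, where $K$ runs over all sets with $\langle K\rangle=J$. List these sets in any order, and retain $K$ when $p_{J\setminus K}$ is not a linear combination in $P(J)$ of the preceding products. The retained sets, for all $J$, form a compatible family.
\end{proof}

\begin{example}
In type $A_2$, the ring $P(J)$ is $\R$ for the four proper lower ideals, and $P(\Phi^+)=\R[\alpha_1,\alpha_2]/(\alpha_1+\alpha_2,\alpha_1^2)$. Hence there are exactly two compatible families. Each consists of the five lower ideals and one of the sets $\{\alpha_1,\alpha_1+\alpha_2\}$ and $\{\alpha_2,\alpha_1+\alpha_2\}$.
\end{example}

\section{Type $D$}\label{sec:D}

Let $E$ have basis $x_1,\dots,x_n$, and let $\Phi^+=\{x_i\pm x_j\mid1\le i<j\le n\}$. For the induction we allow every $n\ge1$. Write $<$ for the lexicographic order on coordinate vectors. It refines $\prec$, and it orders the row $\Lambda_i:=\{x_i\pm x_j\mid j>i\}$ as
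$$
x_i-x_{i+1}<\dots<x_i-x_n<x_i+x_n<\dots<x_i+x_{i+1}.
$$
For $\beta\in\Lambda_1$ put $\Lambda(\beta):=\{\alpha\in\Lambda_1\mid\alpha\le\beta\}$. A \textbf{short segment} is one of the $2n-1$ sets
$$
\emptyset,\qquad\Lambda(x_1-x_k),\qquad\Lambda(x_1+x_k)\setminus\{x_1-x_k\}\qquad(2\le k\le n).
$$
For distinct $i,k\in\{2,\dots,n\}$ we define the following set, again ordered by $<$:
$$
\Lambda_i^k:=\begin{cases}
\Lambda_i\setminus\{x_i+x_k\}&\text{if }i<k,\\
\Lambda_i\cup\{x_k-x_i\}&\text{if }i>k.
\end{cases}
$$
For fixed $k$, the sets $\Lambda_i^k$ and $\{x_i+x_k\}$, with $i\ne1,k$, partition $\Phi^+\setminus\Lambda_1$.

\begin{definition}\label{def:D}
Put $\K_1=\{\emptyset\}$. For $n\ge2$, the family $\K_n$ consists of the following sets:
\begin{enumerate}
\item[(a)] $L\cup K'$, where $L$ is a short segment and $K'$ is a member of $\K_{n-1}$ written in the variables $x_2,\dots,x_n$;
\item[(b)] $\Lambda(x_1+x_k)\cup\bigcup_{i\ne1,k}\big(\{x_i+x_k\}\cup L_i\big)$, where $2\le k\le n$ and each $L_i$ is an initial segment of $\Lambda_i^k$.
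\end{enumerate}
\end{definition}

\begin{example}
Let $n=3$ and $I=\Phi^+$. The sets in (a) give the twenty products of one of
\begin{gather*}
x_1-x_2,\qquad(x_1+x_2)(x_1-x_3),\qquad(x_1+x_2)(x_1+x_3),\\
(x_1+x_2)(x_1^2-x_3^2),\qquad(x_1^2-x_2^2)(x_1^2-x_3^2)
\end{gather*}
with one of $1$, $x_2-x_3$, $x_2+x_3$, $x_2^2-x_3^2$. The sets in (b) give the four classes $1$, $x_2-x_3$, $x_1+x_2$, and $(x_1+x_2)(x_2-x_3)$.
\end{example}

As in \cite[Section~6]{EHNT}, we remove the roots of the first row one at a time. A coordinate $x_k$, which is not a root, appears on restricting to $x_1+x_k=0$. We represent it by the root $x_1-x_k$.

\begin{proposition}\label{prop:Dspan}
For every lower ideal $I$ of type $D_n$ and every inner product on $E$, the products $p_{I\setminus K}$ with $K\in\K_n$ and $K\subset I$ span $R(I)$.
\end{proposition}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $|I\cap\Lambda_1|$. For $n=1$ we have $R(\emptyset)=\R$. Let $n\ge2$. The set $I_2:=I\setminus\Lambda_1$ is a lower ideal of type $D_{n-1}$ in the span $E_2$ of $x_2,\dots,x_n$. If $I=I_2$, we apply Lemma~\ref{lem:exact}(1) and use the sets in (a) with $L=\emptyset$.

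Otherwise let $\beta=x_1\pm x_k$ be the largest element of $I$ for $<$. Then $\beta\in M(I)$, so $I$ and $I\setminus\{\beta\}$ are free. Hence the restriction $I''$ with respect to $\beta$ is free, and
$$
R(I\setminus\{\beta\})\xrightarrow{\ \times\beta\ }R(I)\longrightarrow R(I'')\longrightarrow0
$$
is exact. By induction, the products with $\beta\notin K$ span the image of the first map. It remains to show that those with $\beta\in K$ span $R(I'')$. We identify $E/\R\beta$ with $E_2$, which thereby receives some inner product.

Every $\alpha\in\Lambda(\beta)$ satisfies $\alpha\preceq\beta$, except when $(\alpha,\beta)=(x_1-x_n,x_1+x_n)$. Thus $I\cap\Lambda_1$ is either a short segment or $\Lambda(x_1+x_k)$. Moreover, if $\alpha=x_1\pm x_j\in I$ with $j\ne k$, then $\beta-\alpha$ is a positive root below $\beta$, so it belongs to $I_2$. Modulo $\beta$, the root $\alpha$ is therefore proportional to an element of $I_2$.

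\smallskip\noindent
\textbf{Case (i):} Let $L=I\cap\Lambda_1$ be a short segment. Then $\beta$ is the only element of $L$ involving $x_k$, so $I''=I_2$. For $K=L\cup K'$ with $K'\in\K_{n-1}$ and $K'\subset I_2$, we have $p_{I\setminus K}=p_{I_2\setminus K'}$. These products span $R(I'')$ by induction.

\smallskip\noindent
\textbf{Case (ii):} Let $\beta=x_1+x_k$ and $I\cap\Lambda_1=\Lambda(\beta)$. Since $x_1-x_k\equiv-2x_k$ modulo $\beta$, we have $I''=I_2\cup\{x_k\}$. Both $I''$ and $I_2$ are free. Hence we have a second exact sequence
\begin{equation}\label{eq:second}
R(I_2)\xrightarrow{\ \times x_k\ }R(I'')\longrightarrow R(\B)\longrightarrow0,
\end{equation}
where $\B$ is the arrangement obtained from $I_2$ by setting $x_k=0$. Take the sets $K$ in (a) with $L=\Lambda(\beta)\setminus\{x_1-x_k\}$ and $K'\subset I_2$. They satisfy
$$
p_{I\setminus K}\equiv-2x_k\,p_{I_2\setminus K'}\pmod\beta,
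$$
so by induction their products span the image of the first map in \eqref{eq:second}.

We now describe $\B$. The ideal $I$ contains $x_1-x_n$, and hence all roots $x_i-x_j$ with $i<j$. It also contains $x_i+x_k\preceq\beta$ for $i\ne1,k$. For $i>k$ it contains all of $\Lambda_i^k$. For $1<i<k$, the set $I\cap\Lambda_i^k$ is an initial segment of $\Lambda_i^k$, because $x_i+x_n\prec\dots\prec x_i+x_{i+1}$.

Setting $x_k=0$ maps $I\cap\Lambda_i^k$ bijectively, up to the sign of $x_i$, onto
$$
C_i:=\{x_i\}\cup\{x_i\pm x_j\in I\mid j>i,\ j\ne k\},
$$
and it maps $x_i+x_k$ to $x_i$. Thus $\B=\bigsqcup_{i\ne1,k}C_i$.

This partition is triangular. Indeed, the blocks from $C_i$ onwards span the same space as the $x_j$ with $j\ge i$ and $j\ne k$. The plane spanned by two elements of $C_i$ contains some $x_j$ with $j>i$ and $j\ne k$, unless the two elements are $x_i\pm x_j$ and $x_i\pm x_l$ with $j\ne l$. In that case their difference, suitably signed, is a positive root below one of them, so it lies in $C_{\min(j,l)}$.

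By Lemma~\ref{lem:triangular}, the ring $R(\B)$ is spanned by the images of
$$
\prod_{i\ne1,k}p_{(I\cap\Lambda_i^k)\setminus L_i},
$$
where $L_i$ is an initial segment of $I\cap\Lambda_i^k$. These are exactly the products $p_{I\setminus K}$ for the sets $K\subset I$ in (b) with the given $k$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:D}$]
For fixed $k$, the sets $\Lambda_i^k$ have sizes $1,3,\dots,2n-5$. So by induction
$$
|\K_n|\le(2n-1)|\K_{n-1}|+(n-1)\,2^{n-2}(n-2)!\le2^{n-1}n!=\dim H^*(G/B).
$$
By Proposition~\ref{prop:Dspan}, the $p_{\Phi^+\setminus K}$ with $K\in\K_n$ form a basis of $R(\Phi^+)$. For any lower ideal $I$, multiplication by $p_{\Phi^+\setminus I}$ carries the classes \eqref{eq:basis} to distinct members of this basis. They are therefore linearly independent, and they span by Proposition~\ref{prop:Dspan}.
\end{proof}

\section{Bases of product form}\label{sec:product}

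Let $\Phi$ be irreducible of rank $n$, with exponents $e_1,\dots,e_n$.

\begin{lemma}\label{lem:necessary}
Suppose that a partition $\Phi^+=C_1\sqcup\dots\sqcup C_r$ into non-empty totally ordered blocks gives a basis of $H^*(G/B)$ of product form. Then
\begin{enumerate}
\item $r=n$, and the block sizes are $e_1,\dots,e_n$ in some order;
\item any roots which lie in pairwise distinct blocks are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing Hilbert series gives $\prod_i[|C_i|+1]_t=\prod_i[e_i+1]_t$. The coefficient of $t$ shows that $r=n$. Hence $\prod_i(1-t^{|C_i|+1})=\prod_i(1-t^{e_i+1})$, and (1) follows by repeatedly cancelling a factor of lowest degree.

For (2), choose $\beta_i\in C_i$ for every $i$, and let $K$ be the union of the initial segments ending at the $\beta_i$. The classes $\beta_i\,p_{\Phi^+\setminus K}$ are the basis elements indexed by the $n$ sets $K\setminus\{\beta_i\}$. A linear relation among the $\beta_i$ would give a linear relation among these classes.
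\end{proof}

A partition with property (2) is called independent in the theory of nice arrangements, and the nice reflection arrangements were classified by Hoge--R\"ohrle (\cite{HR}). Niceness includes a further condition which Lemma~\ref{lem:necessary} does not state, so we argue directly.

\begin{proof}[Proof of Theorem~$\ref{thm:product}$]
Existence in types $A,B,C,G$ is \cite[Theorem~1.1]{EHNT}. We show that in the other types no partition satisfies (1) and (2) of Lemma~\ref{lem:necessary}. These conditions depend only on the lines spanned by the roots. Suppose that such a partition exists.

\smallskip\noindent
\textbf{Case (i):} Let $\Phi$ be of type $D_n$ with $n\ge4$, or of type $E_n$. Normalize the roots to have squared length $2$. A plane $X$ spanned by two roots contains $m_X=2$ or $3$ positive roots. Let $a$ be the number of planes with $m_X=3$, which we call $A_2$-planes. The Poincar\'e polynomial of the Weyl arrangement is $\prod_i(1+e_it)$ (\cite[Theorem~4.137]{OT}). Its coefficient of $t^2$ is
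$$
\sum_{i<j}e_ie_j=\sum_X(m_X-1)=\binom{|\Phi^+|}{2}-a.
$$
Hence $a=\sum_i\binom{e_i}{2}$. By (1), this is the number of pairs of roots lying in a common block.

By (2), every $A_2$-plane contains at least one such pair, and a pair determines its plane. It follows that every such pair spans an $A_2$-plane, and that no $A_2$-plane has all three of its positive roots in one block.

Fix a root $\alpha$ in a block $C$. Change the signs of the other roots $\beta\in C$ so that $(\alpha,\beta)=1$. If two of them satisfied $(\beta,\gamma)=-1$, then $\alpha-\beta-\gamma$ would have squared length $0$, and $C$ would contain all three root lines of an $A_2$-plane. So the Gram matrix of $C$ has diagonal entries $2$ and off-diagonal entries $1$. This matrix is non-singular, whence $|C|\le n$. But the largest exponent is $2n-3$ in type $D_n$ and $11,17,29$ in types $E_6,E_7,E_8$. It exceeds $n$, contradicting (1).

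\smallskip\noindent
\textbf{Case (ii):} Let $\Phi$ be of type $F_4$. The block sizes are $1,5,7,11$. The root lines are spanned by $x_i$, $x_i\pm x_j$, and $x_1\pm x_2\pm x_3\pm x_4$. They are permuted transitively by the group generated by the Weyl group and the linear map
$$
(x_1,x_2,x_3,x_4)\mapsto(x_1+x_2,\,x_1-x_2,\,x_3+x_4,\,x_3-x_4),
$$
which exchanges long and short root lines. So we may assume that $\{x_4\}$ is the block of size one.

Modulo $x_4$, the other $23$ root lines give $13$ points of a projective plane. Let the weight of a point be the number of root lines above it. The three points $x_i$ have weight $3$, the six points $x_i\pm x_j$ have weight $1$, and the four points $x_1\pm x_2\pm x_3$ have weight $2$. By (2), the roots above one point lie in one block. The points are thus colored with three colors. Each color has odd total weight at least $5$, and by (2) no projective line contains all three colors.

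Suppose first that two of $x_1,x_2,x_3$ have the same color, say $x_1$ and $x_2$ are red. Arrange the nine points $ux_1+vx_2+x_3$, with $u,v\in\{-1,0,1\}$, in a square. Their weights are
$$
\begin{matrix}2&1&2\\1&3&1\\2&1&2\end{matrix}
$$
Each row and each column is collinear with a red point, so it cannot contain both other colors. The same holds for the remaining pair $x_1\pm x_2$. Name the other colors blue and green so that neither of $x_1\pm x_2$ is green. Inside the square, blue has weight at least $3$, and green has odd weight at least $5$.

Green avoids the row and the column of a blue point. Two points in one row or column have total weight at most $4$, so green must meet two rows and two columns. Then blue occupies a single point of the square, which must be the center. All green points are therefore corners, and green has even weight, a contradiction.

Suppose next that $x_i$ has color $i$ for $i=1,2,3$. Then $x_i\pm x_j$ has color $i$ or $j$. For signs $\epsilon_1,\epsilon_2,\epsilon_3$ we have:
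\begin{itemize}
\item[$(*)$] if $\epsilon_1x_1+\epsilon_2x_2+\epsilon_3x_3$ has color $i$, then $\epsilon_ix_i+\epsilon_jx_j$ has color $i$ for both $j\ne i$.
\end{itemize}
Indeed, these two points are collinear with $x_k$, where $\{i,j,k\}=\{1,2,3\}$, and this excludes color $j$.

After permuting the indices, we may assume that $x_1+x_2+x_3$ has color $1$ and $x_2+x_3$ has color $2$. By $(*)$, the points $x_1+x_2$ and $x_1+x_3$ have color $1$. The point $x_1-x_3$ is collinear with $x_1+x_2$ and $x_2+x_3$, so it does not have color $3$. Hence both points $x_1\pm x_3$ have color $1$, and by $(*)$ no point of weight $2$ has color $3$. Color $3$ can then occur only at $x_3$ and $x_2-x_3$. Its weight is at most $4$, a contradiction.
\end{proof}

\begin{remark}
Smaller lower ideals in types $D,E,F$ may still have bases of product form. If $I$ has a triangular partition, then $\dim R(I)=\prod_i(|C_i|+1)$ by \eqref{eq:CI}. So Lemma~\ref{lem:triangular} gives a basis for every choice of orders on the blocks. The supersolvable lower ideals were classified by Hultman (\cite{Hu}).
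\end{remark}

\section{Linear independence}\label{sec:independence}

Fix a compatible family $\K$. We finish by deriving the geometric consequences of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~$\ref{thm:independence}$]
(1) Every lower ideal $I'\subset I$ belongs to $\K$, and $[\Hess(N,I')]$ is a non-zero multiple of $p_{I\setminus I'}$. So these classes are non-zero multiples of distinct members of the basis \eqref{eq:basis}.

(2) Identify $H_*(G/B)$ with $R(\Phi^+)$ by Poincar\'e duality. It has the basis $b_K:=p_{\Phi^+\setminus K}$, $K\in\K$. Put $Z=\bigcup_{j=1}^r\Hess(N,I_j)$. We prove by induction on $r$ that $H_*(Z)\to H_*(G/B)$ is injective, and that its image is spanned by the $b_K$ with $K\subset I_j$ for some $j$. Dualizing then gives (2).

Let $r=1$ and $I=I_1$. By Theorem~\ref{thm:AHMMS}(1) the map is injective, and its image is the orthogonal complement of the kernel of $R(\Phi^+)\to R(I)$ for the Poincar\'e pairing. By Theorem~\ref{thm:AHMMS}(3), the subspace $p_{\Phi^+\setminus I}R(\Phi^+)$ annihilates this kernel and has dimension $\dim R(I)$. It is therefore the image, and it is spanned by the $b_K$ with $K\subset I$.

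For $r>1$, write $Z=Z'\cup Y$ with $Z'=\bigcup_{j<r}\Hess(N,I_j)$ and $Y=\Hess(N,I_r)$. The inductive hypothesis applies to $Z'$, to $Y$, and to
$$
Z'\cap Y=\bigcup_{j<r}\Hess(N,I_j\cap I_r).
$$
We regard their homology groups as subspaces of $H_*(G/B)$. Comparing their bases gives $H_*(Z'\cap Y)=H_*(Z')\cap H_*(Y)$. Since $H_*(Z'\cap Y)\to H_*(Y)$ is injective, the Mayer--Vietoris sequence of these closed subvarieties reduces to
$$
0\to H_*(Z'\cap Y)\to H_*(Z')\oplus H_*(Y)\to H_*(Z)\to0.
$$
Hence $H_*(Z)$ maps isomorphically onto $H_*(Z')+H_*(Y)$, which has the stated basis.
\end{proof}

\end{document}
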